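# Particle Counting Statistics of Interacting Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector that counts atoms also absorbs them, and so changes the field it measures. The space- and time-dependent counting formula that includes this back-action is restricted to linear fields. We treat interacting gases in the continuum, observed by a point-like or surface detector. We show that contact, Coulomb and generic smooth interactions of any finite non-zero strength leave no state of two or more atoms invisible to the detector. All atoms but at most one are therefore counted or escape. For a detector on the mirror plane of a trap, this gives the exact long-time counting distribution for every coupling, atom number and initial state. For weak coupling we derive a counting formula that holds uniformly in the opening time. It is the linear formula multiplied by a factor that describes atoms counted in pairs. We evaluate it for a Bose-Einstein condensate, where the linear formula can predict no counts although every atom is eventually counted.

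## I. Introduction

The quantum theory of photon counting [1,2] expresses the counting distribution through correlation functions of the undisturbed field. For long opening times this is insufficient, because the detector depletes the field. The depletion was included by Mollow [3], and by Srinivas and Davies in their theory of continuous measurement [4]. Braungardt, Rodríguez, Glauber and Lewenstein [5] extended the description to linear fields with arbitrary space and time dependence. They found that the standard formula keeps its form if the field propagates in the imaginary potential of the detector.

More recent work treats arrival times of independent particles [6] and free fermions with loss [7]. For interacting particles, the joint distribution of detection events can be constructed from contraction semigroups [8,9]. This defines the distribution but does not evaluate it.

Interactions matter most for *dark* orbitals, which vanish on the detector and are never counted in the linear theory. A detector at the center of a symmetric trap, for example, misses all odd orbitals. Their fate has been studied in lattice models [10–13]. The work closest to ours is that of Shchesnovich and Mogilevtsev [10], who showed perturbatively that the dark mode of a three-site Bose-Hubbard chain with strong loss decays in pairs. Interactions do not always remove dark states, however. Dutta and Cooper found that hard-core bosons keep a large family of them [13]. To our knowledge, the problem has not been solved for a continuum gas at finite coupling.

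Here we obtain three results for such gases. First, no state of two or more atoms is dark, in any external potential and for any opening time. Second, we determine the outcome of a long measurement, which in a symmetric trap is given exactly by Eq. (13). Neither result uses perturbation theory, integrability or a mean-field approximation. Third, we derive Eq. (17), which extends the formula of Ref. [5] to weakly interacting trapped fields.

Section II recalls the linear formula and defines the interacting problem. Sections III, IV and V derive the three results. Section VI applies them to a condensate, and Sec. VII summarizes. Two technical steps are given in the Appendices.

## II. Counting with Back-action: Linear and Interacting Fields

We consider $N$ identical spinless atoms in $d$ dimensions, in units $\hbar=2M=1$. The one-atom Hamiltonian is $h=-\nabla^2+U$, with $U$ smooth and bounded below. We speak of a *trap* if $U\to\infty$ at infinity.

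The detector has efficiency $\epsilon>0$ and occupies a set $\Sigma$. For $d=1$ this is the point $z=0$. For $d\ge2$ it is an open part of a hyperplane or of a smooth compact hypersurface. The probabilities $p(m,\tau)$ of $m$ counts in the opening time $\tau$ are generated by

$$\mathcal Q(\mu,\tau)=\sum_m\mu^m p(m,\tau),\qquad 0\le\mu\le1 .$$

We take the initial state to be pure. Mixed states follow by linearity.

### A. The Linear Counting Formula

Without interactions, the result of Ref. [5] is $\mathcal Q=\langle Q^0(\tau)\rangle$, where

$$Q^0(\tau)=\,:e^{-(1-\mu)\mathcal I(\tau)}:\,,\qquad \mathcal I(\tau)=\epsilon\int_0^\tau\! dt\int_\Sigma dy\,\tilde\Psi^\dagger(y,t)\tilde\Psi(y,t).\tag{1}$$

The field $\tilde\Psi$ propagates with $h-\frac i2\epsilon\delta_\Sigma$. The factor $1/2$, which is absent from the propagator printed in Ref. [5], is required by conservation of probability.

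A dark orbital is an eigenfunction of $h$ that vanishes on $\Sigma$. States orthogonal to all dark orbitals are called *bright*. Fock space factorizes into a bright and a dark part, with number operators $N_b$ and $N_d$, and $Q^0$ acts only on the bright part.

### B. The Counting Process for Interacting Fields

When $n$ atoms remain, the Hamiltonian is

$$H_n=\sum_j h_j+gW,\qquad W=\sum_{i<j}V(x_i-x_j),\tag{2}$$

with $g$ real and of either sign. We treat two classes of interactions.

**(C) Contact interaction.** The atoms are bosons, $d=1$ and $V=\delta$.

**(S) Smooth or Coulomb interaction.** The atoms are bosons or fermions, and $V$ is even, smooth and vanishes at infinity. For $d\ge2$ a multiple of $1/|x|$ may be added. With $z_j$ the signed distance of atom $j$ from the detector, we require

$$w:=\partial_{z_1}\partial_{z_2}V(x_1-x_2)\neq0\quad\text{for some }x_1,x_2\in\Sigma .\tag{3}$$

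For a flat detector and a radial potential, $w=-V'(\rho)/\rho$ with $\rho=|x_1-x_2|$. Condition (3) then fails only if the force vanishes at every distance that fits inside the detector. For the Coulomb potential, $w\simeq\rho^{-3}$ at small $\rho$ on any surface. For $d=1$ the condition reads $V''(0)\ne0$.

Let $\mathcal H_n$ be the $n$-atom Hilbert space, and $\mathcal E_n$ the space of states of finite energy, with the energy norm. A count at $y\in\Sigma$ acts as

$$(J\psi)(y)=\sqrt{n\epsilon}\,\psi(y,\cdot)\in\mathcal H_{n-1}.$$

Both $\|J\psi\|^2$ and $|\langle\psi,W\psi\rangle|$ are bounded by $\delta\|\nabla\psi\|^2+C_\delta\|\psi\|^2$ for every $\delta>0$. Hence $K_n=H_n-\frac i2J^\dagger J$ is defined by a closed sectorial form on $\mathcal E_n$ [14]. It generates the contraction semigroup $T_n(t)=e^{-iK_nt}$, and

$$\|T_n(\tau)\psi\|^2+\int_0^\tau\|JT_n(t)\psi\|^2dt=\|\psi\|^2 .\tag{4}$$

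This follows by differentiation for $\psi$ in the domain $D(K_n)$. By continuity it defines $JT_n(t)\psi$, as a square-integrable function of $t$, for all $\psi$ [8].

We write $X[\psi]=\langle\psi,X\psi\rangle$, with an integration over $y$ where needed. Conditioning on the first count [4,9] gives $\mathcal Q=Q_N(\tau)[\psi]$, where $Q_0=1$ and

$$Q_n(\tau)[\psi]=\|T_n(\tau)\psi\|^2+\mu\int_0^\tau Q_{n-1}(\tau-t)[JT_n(t)\psi]\,dt.\tag{5}$$

We have $0\le Q_n\le1$, and $Q_n$ decreases with $\tau$ because counts accumulate.

For $g=0$, $T_n=T_1^{\otimes n}$. Put $C(t)=\mu T_1^\dagger(t)T_1(t)+(1-\mu)T_1^\dagger(\tau)T_1(\tau)$. Integrating the derivative of $C(t)^{\otimes n}$ from $0$ to $\tau$ shows that $C(0)^{\otimes n}$ solves Eq. (5). This is Eq. (1).

We shall use the following unique continuation theorem [15].

**(UC)** *Let $v\in H^2_{\rm loc}$ on a connected open set obey $|\nabla^2v|\le C(|v|+|\nabla v|)$ on each compact subset. If $v$ vanishes to infinite order at one point, then $v=0$.*

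In particular, $v=0$ if $v$ and its normal derivative vanish on a piece of a surface.

We speak of the *mirror geometry* if $\Sigma$ lies in the plane $z=0$ of a trap and both $U$ and $V$ are even in $z$. The dark orbitals are then exactly the odd ones. Indeed, the even part of a dark orbital has zero value and zero normal derivative on $\Sigma$.

## III. Absence of Many-Body Dark States

**Result 1.** *Let $g\neq0$ and $n\ge2$. Then every state has $p(0,\tau)<1$ for every $\tau>0$. That is,*

$$\|T_n(\tau)\psi\|<\|\psi\|\qquad\text{for all }\psi\ne0.\tag{6}$$

No trap is required. A dark wave function would have to vanish on the two surfaces $z_1=0$ and $z_2=0$. We show that the interaction makes this impossible where they cross.

### A. Reduction to a Local Problem

Suppose that equality holds in Eq. (6). By Eq. (4), $JT_n(t)\psi=0$ for almost all $t<\tau$. For $0<a<\tau$, the average $\psi_a=a^{-1}\int_0^aT_n(t)\psi\,dt$ lies in $D(K_n)$, and $JT_n(t)\psi_a=0$ for $t\le\tau-a$. On vectors annihilated by $J$, the operators $K_n$ and $H_n$ agree. Therefore

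$$Je^{-iH_nt}\psi_a=0,\qquad0\le t\le\tau-a.$$

Since $H_n$ is bounded below, the left side is analytic for $\operatorname{Im}t<0$ and continuous up to the real axis. It therefore vanishes in the whole half plane, as in Hegerfeldt's argument [16]. In particular, $Je^{-sH_n}\psi_a=0$ for all $s>0$.

Next we add one variable to obtain an elliptic equation, a device familiar from Ref. [17]. Choose $c$ with $H_n+c\ge1$, and define for $r>0$

$$u(r)=e^{-r\sqrt{H_n+c}}\psi_a=\int_0^\infty\frac{r\,e^{-r^2/4s}}{2\sqrt{\pi s^3}}\,e^{-s(H_n+c)}\psi_a\,ds .$$

Then

$$\partial_r^2u=(H_n+c)u,\qquad u=0\ \text{ whenever some }x_j\in\Sigma.\tag{7}$$

It suffices to prove $u=0$. This gives $\psi_a=0$, and then $\psi=0$ as $a\to0$.

Choose a configuration with atoms 1 and 2 on the detector and the others at distinct positions away from them. In case (S), choose it so that $w\ne0$ and the potential is smooth nearby. Let $\xi$ denote all coordinates other than $z_1,z_2$, including $r$, in a small neighborhood of this configuration.

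For a curved detector we use normal coordinates and multiply $u$ by the square root of their Jacobian. This removes the first derivatives in $z_1,z_2$. Away from contact points, Eq. (7) becomes

$$\Delta_z u=\Lambda(z_1,z_2)u,\qquad\Delta_z=\partial_{z_1}^2+\partial_{z_2}^2,$$

where $\Lambda$ is a differential operator in $\xi$ with smooth coefficients.

In case (S), $u$ is smooth by elliptic regularity. In case (C) we work in the half space $z_2\ge z_1$, where the interaction is the Robin condition

$$(\partial_{z_2}-\partial_{z_1})u=\tfrac g2u\qquad\text{at }z_1=z_2.\tag{8}$$

The solution of this boundary problem is smooth up to the boundary.

Let $u_l$ and $\Lambda_l$ be the Taylor terms of degree $l$ in $(z_1,z_2)$. Every $u_l$ vanishes on both axes, and

$$\Delta_zu_l=\sum_{j\ge0}\Lambda_j\,u_{l-2-j}.\tag{9}$$

Use polar coordinates $(\varrho,\theta)$ in the $(z_1,z_2)$ plane. A non-zero homogeneous harmonic polynomial that vanishes on both axes is a multiple of $\varrho^l\sin l\theta$ with $l\ge2$ even. It is odd in each variable.

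Assume that some $u_l$ is not identically zero in $\xi$, and let $k$ be the lowest such degree. By Eq. (9), both $u_k$ and $u_{k+1}$ are harmonic. Hence

$$u_k=b(\xi)\varrho^k\sin k\theta,\qquad k\ge2\text{ even},\qquad u_{k+1}=0.\tag{10}$$

We now show that $b=0$, which is a contradiction.

### B. Contact Interaction

The terms of degree $k-1$ in Eq. (8) give $b\cos(k\pi/4)=0$. Since $u_{k+1}=0$, the terms of degree $k$ give $gb\sin(k\pi/4)=0$. Thus $b=0$, and $u$ vanishes to infinite order at the chosen point.

To apply (UC), put $f=\frac g4\sum_{i<j}|z_i-z_j|$, so that $\nabla^2f=gW$. The function $v=e^{-f}u$ obeys

$$\nabla^2v=-2\nabla f\cdot\nabla v+\Big(c+\sum_jU(z_j)-|\nabla f|^2\Big)v,$$

where $\nabla$ includes $r$. The coefficients are locally bounded, so $v\in H^2_{\rm loc}$, and (UC) gives $u=0$.

### C. Smooth and Coulomb Interactions

A homogeneous polynomial of even degree is the sum of a part odd in both variables and a part even in both. If it vanishes on both axes, so does each part.

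The right side of $\Delta_zu_{k+2}=\Lambda_0u_k$ is odd in both variables. The even part of $u_{k+2}$ is therefore harmonic and vanishes on the axes, so it is zero. Two degrees higher we have

$$\Delta_zu_{k+4}=\Lambda_0u_{k+2}+\Lambda_2u_k .$$

The only term of $\Lambda$ that depends on both $z_1$ and $z_2$ is $gV(x_1-x_2)$. The mixed term of $\Lambda_2$ is thus $gwz_1z_2$, and the even part $R$ of $u_{k+4}$ satisfies

$$\Delta_zR=gwb\,z_1z_2\,\varrho^k\sin k\theta,\qquad R=0\text{ on both axes}.\tag{11}$$

With $R=\varrho^{k+4}\Theta(\theta)$, this reads

$$\Theta''+(k+4)^2\Theta=\tfrac12gwb\sin2\theta\sin k\theta,\qquad \Theta(0)=\Theta(\pi/2)=0.$$

Multiply by $\sin(k+4)\theta$ and integrate from $0$ to $\pi/2$. The left side gives zero. The right side contains

$$\int_0^{\pi/2}\sin2\theta\,\sin k\theta\,\sin(k+4)\theta\,d\theta=\frac12\left[\frac1{(k+2)^2-1}-\frac13\right],$$

which is negative for all even $k\ge2$. Hence $b=0$, and again $u$ vanishes to infinite order. For $d\ge2$, removing the Coulomb singularities leaves configuration space connected. So (UC) gives $u=0$, and Result 1 is proved.

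## IV. Counting Statistics for Long Opening Times

**Result 2.** *Let $g\ne0$. The following holds for every initial state.*

*(a) In any external potential, the probability of finding two uncounted atoms in a fixed ball tends to zero in time average.*

*(b) In a trap,*

$$p(m,\infty)=0\qquad\text{for }m\le N-2.\tag{12}$$

*(c) In the mirror geometry, with $\Pi$ the reflection of all atoms,*

$$p(N,\infty)=\frac{1+\langle\Pi\rangle}2,\qquad p(N-1,\infty)=\frac{1-\langle\Pi\rangle}2.\tag{13}$$

### A. Expanding Clouds

We adapt the method of Lampart and Lewin [18] to absorbing dynamics. Let $\psi\in D(K_n)$ and $\psi_t=T_n(t)\psi$. Since $\|K_n\psi_t\|\le\|K_n\psi\|$, the energy of $\psi_t$ stays bounded.

Average the $k$-atom reduced density matrices of $\psi_t$ over $0<t<\tau$. Every sequence $\tau\to\infty$ has a subsequence along which these averages converge, when tested on compact operators, to trace-class limits $\rho_k\ge0$. By the energy bound and Rellich's theorem, we may also test them on bounded functions of position that vanish at infinity, and on tensor products of these with compact operators.

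Let $k$ be the largest index with $\rho_k\ne0$. Take $X=|a\rangle\langle a'|$ acting on the first $k$ atoms, with $a,a'\in D(H_k)$. The time average of $\frac d{dt}X[\psi_t]$ tends to zero. The Hamiltonian of the other $n-k$ atoms drops out of this derivative, which leaves three contributions:

1. The term $i[H_k,X][\psi_t]$. Its average tends to $i\operatorname{Tr}\rho_k[H_k,X]$.
2. The absorption terms. They are bounded by $C\|J\psi_t\|$, whose average tends to zero by Eq. (4).
3. The interactions between an atom $i\le k$ and an atom $j>k$. By the Schwarz inequality, they are bounded by a constant times $\{(|a'\rangle\langle a'|\otimes v_a(x_j))[\psi_t]\}^{1/2}$, plus the same with $a\leftrightarrow a'$. Here $v_a$ is the convolution of $|V|$ with the density of $a$, which is bounded and vanishes at infinity. The average tends to zero because $\rho_{k+1}=0$.

Thus $\rho_k$ commutes with $H_k$ and is a mixture of eigenstates. By Eq. (4), the energy bound and Fatou's lemma, $\operatorname{Tr}J\rho_kJ^\dagger=0$. These eigenstates are therefore dark, and Result 1 forces $k\le1$.

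Hence $\rho_2=0$, which is statement (a) for $\psi_t$. It extends to all $\psi$ by density. In the full counting process, the $n$-atom part of the state is a mixture of vectors $T_n(t-t')\psi'$, where $t'$ is the time of the last count. Its total weight is at most one, so dominated convergence proves (a).

### B. Trapped Clouds

In a trap, the energy bound keeps all but an arbitrarily small part of $\psi_t$ inside a fixed ball. Since $\|\psi_t\|$ is monotone, we obtain $T_n(t)\to0$ strongly for $n\ge2$.

For $n=1$, the same argument shows that $\rho_1$ is a mixture of dark orbitals. A bright state stays bright, so $T_1(t)\to0$ on bright states. In particular, the linear formula has the limit $Q^0(\infty)=\mu^{N_b}$.

Let $P_d$ project on the dark orbitals. Equations (4) and (5) now give

$$Q_N(\infty)=\mu^N+\mu^{N-1}(1-\mu)Y_N,$$

$$Y_1=P_d,\qquad Y_n[\psi]=\int_0^\infty Y_{n-1}[JT_n(t)\psi]\,dt.\tag{14}$$

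This proves (b).

In the mirror geometry, $P_d=(1-\Pi)/2$. The reflection commutes with $T_n$ and with $J$, so it is a strong symmetry in the sense of Refs. [13,19]. For $n\ge2$, the map $\psi\mapsto JT_n(\cdot)\psi$ is an isometry. Equation (14) therefore gives $Y_n=(1-\Pi)/2$ for all $n$, which proves (c).

Since $\Pi=(-1)^{N_d}$, the comparison with Eq. (1) is simple. A linear field leaves $N_d$ atoms uncounted, whereas an interacting field leaves $N_d$ modulo 2.

## V. Counting Formula for All Opening Times

Result 2 shows that Eq. (1) can fail at long times however weak the interaction is. We now derive the formula that replaces it in a trap. A superscript 0 refers to $g=0$.

### A. The Formula

Let $\mathcal D_n\subset\mathcal H_n$ be the subspace in which all atoms are dark. It reduces $K_n^0$, which equals $H_n^0$ on $\mathcal D_n$. On the complement, $T_n^0(t)\to0$, so there is no real eigenvalue there.

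The resolvent of $K_n^0$ is compact. Every real eigenvalue $E$ is therefore isolated, and its spectral projector $P_E$ is the orthogonal projector on a finite-dimensional subspace of $\mathcal D_n$. Define

$$S_E=(K_n^0-E)^{-1}(1-P_E),\qquad A=P_EWP_E .$$

Let $P_\alpha$ project on the eigenspaces of $A$ in the range of $P_E$, and put

$$B_\alpha=-P_\alpha WS_EWP_\alpha,\qquad L_\alpha=JS_EWP_\alpha.\tag{15}$$

These have the form of the effective operators of adiabatic elimination [20,21]. They contain only $W$ and the linear absorbing propagator.

For $u=S_EW\phi$, the imaginary part of $\langle u,(K_n^0-E)u\rangle=\langle u,W\phi\rangle$ gives

$$i(B_\alpha^\dagger-B_\alpha)=-L_\alpha^\dagger L_\alpha .$$

Thus $e^{-iB_\alpha s}$ and $L_\alpha$ obey the analogue of Eq. (4).

We define an operator $F(s)=\bigoplus_\alpha F_\alpha(s)$ on the dark Fock space by $F(0)=1$ and

$$\frac{dF_\alpha}{ds}=i(B_\alpha^\dagger F_\alpha-F_\alpha B_\alpha)+\mu L_\alpha^\dagger\,\mu^{N_b}F\,L_\alpha .\tag{16}$$

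The last term involves fewer atoms, so these matrix equations are solved successively in $n$. Their integral form shows that $0\le F\le1$.

**Result 3.** *For every initial state of $N$ trapped atoms, as $g\to0$,*

$$\boxed{\ \mathcal Q(\mu,\tau)=\Big\langle:e^{-(1-\mu)\mathcal I(\tau)}:\ F(g^2\tau)\Big\rangle+o(1).\ }\tag{17}$$

*The error vanishes uniformly for $0\le\tau\le s_1/g^2$, for any fixed $s_1$. It vanishes uniformly for $0\le\tau\le\infty$ in the mirror geometry, and also when there are no dark orbitals.*

Both sides are polynomials in $\mu$ of degree at most $N$, so the same holds for each $p(m,\tau)$. Degenerate spectra, such as that of the harmonic trap, are included. Without dark orbitals $F=1$, and the linear formula is then stable against weak interactions for all times.

In the mirror geometry, $W$ turns either none or two of the odd atoms into even ones. The operator $S_E$ preserves their number, and $J$ removes one even atom. The last term of Eq. (16) is then $\mu^2L_\alpha^\dagger FL_\alpha$, so dark atoms are counted in pairs.

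### B. Derivation

We first average over an exponentially distributed opening time. For $\sigma>0$ and $\eta=\sigma g^2$, define

$$G_n=\eta\int_0^\infty e^{-\eta\tau}Q_n(\tau)\,d\tau,\qquad \bar G=\mu^{N_b}\,\sigma\int_0^\infty e^{-\sigma s}F(s)\,ds .$$

We prove by induction on $n$ that $G_n\to\bar G$ weakly on $\mathcal H_n$. The case $n=0$ is trivial.

Equation (5) gives, for any $t_0$,

$$G_n[\psi]=e^{-\eta t_0}G_n[T_n(t_0)\psi]+\int_0^{t_0}\!e^{-\eta t}\Big(\eta\|T_n(t)\psi\|^2+\mu G_{n-1}[JT_n(t)\psi]\Big)dt.\tag{18}$$

Differentiating at $t_0=0$, we obtain, between vectors of $D(K_n)$,

$$\eta(G_n-1)=i(K_n^\dagger G_n-G_nK_n)+\mu J^\dagger G_{n-1}J.\tag{19}$$

*Dark states.* By analytic perturbation theory for forms [14], the spectral projector $P(g)$ of $K_n$ near $E$ is analytic in $g$ as a map into $\mathcal E_n$. On the range of $P_E$, put $\Phi_E=P(g)P_E\,(P_EP(g)P_E)^{-1}$. Then $K_n\Phi_E=\Phi_EM_E$, with

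$$\Phi_E=P_E-gS_EWP_E+O(g^2),$$

$$M_E=E+gP_EW\Phi_E=E+gA+g^2B+O(g^3),$$

$$J\Phi_E=-gL+O(g^2).$$

Here $B$ and $L$ are given by Eq. (15) with $P_E$ in place of $P_\alpha$.

Take Eq. (19) between $\Phi_{E'}$ and $\Phi_E$, and let $X=\Phi_{E'}^\dagger G_n\Phi_E$. This matrix is bounded uniformly in $g$. For $E'\ne E$ we get $(E'-E)X=O(g)$. For $E'=E$, division by $g^2$ gives

$$\sigma(X-1)=\frac ig[A,X]+i(B^\dagger X-XB)+\mu L^\dagger G_{n-1}L+O(g).\tag{20}$$

Hence $[A,X]=O(g)$, and the blocks of $X$ between different $\alpha$ tend to zero.

In a diagonal block the commutator drops out. By the induction hypothesis, every limit point of $P_\alpha XP_\alpha$ solves the Laplace transform of Eq. (16). That equation has a unique solution, because $\sigma>0$ and $e^{-iB_\alpha s}$ is a contraction. Therefore $(G_n-\bar G)[\phi]\to0$ for all $\phi\in\mathcal D_n$.

*General states.* Appendix A shows that $T_n(t_0)\psi\to T_n^0(t_0)\psi$, and that $JT_n(t)\psi\to JT_n^0(t)\psi$ in $L^2(0,t_0)$. Equation (18) and the induction hypothesis then give

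$$G_n[\psi]=G_n[T_n^0(t_0)\psi]+\mu\int_0^{t_0}\bar G[JT_n^0(t)\psi]\,dt+o(1).$$

The operator $\bar G$ satisfies the same identity without error. This follows from Eq. (4), since $F$ commutes with $T_n^0$ and $J$, and $J$ lowers $N_b$ by one. Subtracting,

$$(G_n-\bar G)[\psi]=(G_n-\bar G)[T_n^0(t_0)\psi]+o(1).$$

The distance of $T_n^0(t_0)\psi$ from $\mathcal D_n$ tends to zero as $t_0\to\infty$. Letting first $g\to0$ and then $t_0\to\infty$ completes the induction.

*Uniformity in time.* The function $\mathcal Q$ is monotone in $\tau$. The continuity theorem for Laplace transforms therefore gives

$$\mathcal Q(\mu,s/g^2)\to\langle\mu^{N_b}F(s)\rangle\qquad\text{for every }s>0.\tag{21}$$

At fixed $\tau$, Appendix A gives $\mathcal Q\to\langle Q^0(\tau)\rangle$.

Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly. Moreover, $F(s)\to1$ strongly as $s\to0$, and $Q^0(\tau)\to\mu^{N_b}$ strongly as $\tau\to\infty$. So Eq. (17) holds uniformly on $[0,t_0]$ and on $[s_0/g^2,s_1/g^2]$.

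Between $t_0$ and $s_0/g^2$, $\mathcal Q$ lies between its values at the two ends. For large $t_0$ and small $s_0$, these values and the right side of Eq. (17) are all arbitrarily close to $\langle\mu^{N_b}\rangle$. This closes the gap.

It remains to check Eq. (21) at $s=\infty$, after which the same argument applies on $[s_0,\infty]$. Without dark orbitals, both sides equal $\mu^N$. In the mirror geometry, Appendix B shows that $L_\alpha$ is injective for $n\ge2$. Then $e^{-iB_\alpha s}\to0$, and Eq. (16) gives $F(\infty)=\mu^{2\lfloor N_d/2\rfloor}$. The right side of Eq. (21) thus coincides with the exact distribution (13). This proves Result 3.

## VI. Detection of an Interacting Bose-Einstein Condensate

Consider bosons with contact interaction in a symmetric one-dimensional trap, with a point-like detector at the center. All atoms start in the orbital

$$\phi=\sqrt q\,\phi_e+\sqrt{1-q}\,\varphi_1 ,$$

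where $\phi_e$ is any normalized even function and $\varphi_1$ is the lowest odd orbital, with energy $E_1$.

The state $\varphi_1^{\otimes n}$ is the unique lowest state of $\mathcal D_n$, so its block is one-dimensional. The part of $W$ that creates two even atoms acts on it with amplitude $\binom n2^{1/2}$ and leaves the other atoms in $\varphi_1$. Equation (16) becomes

$$\frac{dF_n}{ds}=\gamma\binom n2\big(\mu^2F_{n-2}-F_n\big),\qquad\gamma=\big\|JS_{2E_1}W\varphi_1^{\otimes2}\big\|^2>0 .$$

This is the continuum counterpart of the pair channel of Ref. [10]. With $r_j=\gamma\binom{n-2j}2$, the solution is

$$F_n(s)=\sum_{k=0}^{\lfloor n/2\rfloor}\mu^{2k}\,r_0\cdots r_{k-1}\sum_{j=0}^k\frac{e^{-r_js}}{\prod_{0\le l\le k,\ l\ne j}(r_l-r_j)}.\tag{22}$$

Let $I(\tau)=\epsilon\int_0^\tau|\tilde\phi(0,t)|^2dt$, with $\tilde\phi(t)=T_1(t)\phi$, be the intensity per atom of the linear theory. Uniformly in $\tau$,

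$$\mathcal Q=\sum_{n=0}^N\binom Nn(1-q)^n\big[q-(1-\mu)I(\tau)\big]^{N-n}F_n(g^2\tau)+o(1).\tag{23}$$

Setting $F_n=1$ recovers the linear result $[1-(1-\mu)I(\tau)]^N$.

For the harmonic trap $U=z^2$ and a weak detector, $\gamma$ can be given explicitly. The only even pair with energy $2E_1$ has one atom in level 0 and one in level 2. Its decay rate is $\Gamma=3\epsilon/(2\sqrt\pi)$ to first order, and its matrix element with $\varphi_1^{\otimes2}$ is

$$v=\sqrt2\int\varphi_0\varphi_2\varphi_1^2\,dz=\frac1{4\sqrt{2\pi}}.$$

Its pole contributes $4v^2/\Gamma$ to $\gamma=2\operatorname{Im}\langle WS_{2E_1}W\rangle$, and the rest of the resolvent stays bounded as $\epsilon\to0$. Hence

$$\gamma=\frac1{12\sqrt\pi\,\epsilon}+O(1).$$

For long opening times, the linear formula gives a binomial distribution with mean $Nq$ and variance $Nq(1-q)$. For every $g\ne0$, Eq. (13) gives instead

$$p(N,\infty)=\frac{1+(2q-1)^N}2,\qquad p(N-1,\infty)=\frac{1-(2q-1)^N}2,$$

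with variance at most $1/4$. For $q=0$ and even $N$, the linear formula predicts no counts at all, while the interacting gas gives $N$ counts with certainty.

## VII. Summary and Conclusions

We have extended particle counting with back-action from linear to interacting fields in the continuum. Interactions remove all dark states of two or more atoms. In a symmetric trap, this fixes the long-time counting distribution exactly. At weak coupling, Eq. (17) connects it to the linear formula through a stage in which atoms are counted in pairs.

The results have the following limits. Equation (17) is proved at fixed $N$, without a rate of convergence. For a freely expanding cloud we obtain Results 1 and 2(a), but no closed distribution. The coupling must be finite, since hard-core bosons built from odd orbitals are dark [13]. Finally, the detector is idealized as thin. Appendix A shows that a sufficiently thin flat layer reproduces its distribution, to any accuracy, at any fixed opening time.

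## Appendix A: Continuity in the Coupling

For $\operatorname{Re}\zeta>0$, the resolvent $(\zeta+iK_n^0)^{-1}$ extends to a bounded map from the dual space $\mathcal E_n^*$ to $\mathcal E_n$. The interaction is a bounded map in the opposite direction. By the Neumann series, $(\zeta+iK_n)^{-1}$ converges in norm as $g\to0$, as a map into $\mathcal E_n$. The Trotter-Kato theorem [14] then gives $T_n(t)\psi\to T_n^0(t)\psi$.

The functions $JT_n(t)\psi$ are bounded in $L^2(0,\infty)$, and their Laplace transforms $J(\zeta+iK_n)^{-1}\psi$ converge. They therefore converge weakly. By Eq. (4), their norms on $(0,t_0)$ converge as well, so the convergence there is strong. Induction in Eq. (5) gives $Q_n(\tau)\to Q^0(\tau)$ weakly.

Spreading a flat detector over a layer of thickness $\ell$ changes $J$ by $O(\sqrt\ell)$ as a map on $\mathcal E_n$. The same proof therefore applies to the limit $\ell\to0$ at fixed $g$.

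## Appendix B: Positivity of the Pair Counting Rates

Consider the mirror geometry with $n\ge2$. Let $\phi=P_E\phi$ and $u=S_EW\phi$, and suppose $Ju=0$. We show that $\phi=0$.

Since $Ju=0$, we have $(H_n^0-E)u=(1-P_E)W\phi$. Let $u_+$ be the part of $u$ that is even in both $z_1$ and $z_2$. It vanishes when $x_1$ or $x_2$ lies on $\Sigma$. Because $\phi$ is odd in every $z_j$, only the pair $(1,2)$ contributes to its equation:

$$(H_n^0-E)u_+=\tfrac12\big[V(y,z_1-z_2)-V(y,z_1+z_2)\big]\phi .\tag{B1}$$

Here $y$ is the separation parallel to the detector.

In case (C), the right side is supported on $z_1=\pm z_2$. Each of the four wedges between these planes contains a surface on which $u_+$ and its normal derivative vanish. Hence $u_+=0$ by (UC), and Eq. (B1) gives $\phi=0$ at $z_1=z_2$. The normal derivative of $\phi$ also vanishes there, by Bose symmetry. So $\phi=0$.

In case (S), suppose $\phi\neq0$, and expand near a point where $w\ne0$. By (UC), $\phi$ has a lowest non-zero Taylor term $b\varrho^k\sin k\theta$. The right side of Eq. (B1) then starts with $wbz_1z_2\varrho^k\sin k\theta$.

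The function $u_+$ has no Taylor term of degree below $k+4$. The lowest such term would be harmonic, even in both variables and zero on the axes, and must vanish. The term of degree $k+4$ therefore solves Eq. (11) with $g$ replaced by $-1$. Section III C shows that this forces $b=0$, a contradiction.
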